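\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spanop}{span}
\DeclareMathOperator{\sgn}{sgn}

\title{A transport proof of ground state uniqueness and nondegeneracy for the mass-critical Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the mass-critical Hartree equation in $\R^d$, $d\ge3$, has only one positive $H^1$ solution up to translations, and that this solution is a nondegenerate ground state. For $d\ne4$, the earlier proofs first analyse the linearized operator and then reach uniqueness by continuation or by a minimax argument. We instead compare a positive radial solution with a radial function of the same mass through the monotone transport map. This gives an energy inequality with an explicit remainder. Uniqueness is its equality case, and radial nondegeneracy comes from its second variation.
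\end{abstract}

\section{Introduction and main results}\label{Sec1}

The subject of this paper is the equation
\begin{equation}\label{eq1.1}
-\Delta Q+Q=(|x|^{-2}*|Q|^2)Q\qquad\text{in }\R^d,\qquad d\ge3.
\end{equation}
It describes the profiles of the standing waves $e^{it}Q$ of the mass-critical Hartree equation
\begin{equation}\label{eq1.2}
i\partial_tu+\Delta u+(|x|^{-2}*|u|^2)u=0.
\end{equation}
The classification of minimal-mass solutions of \eqref{eq1.2} depends on knowing that the ground state of \eqref{eq1.1} is unique and nondegenerate \cite{LiZhang2009,MMZ2026}. For $d=4$ the interaction is Newtonian, and Krieger, Lenzmann and Rapha\"el \cite{KLR2009} proved uniqueness and radial nondegeneracy, building on the method of Lieb \cite{Lieb1977}. The other dimensions were settled recently by Gu and Yang \cite{GY2026}. The result is also contained in the work of Fan, Li and Zhang \cite{FLZ2026} and, for $d\ge4$, in that of Xia, Zhang and Zhang \cite{XZZ2026}. We give a direct proof, based on a single inequality.

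Let $K(x)=|x|^{-2}$. For $u\in H^1(\R^d;\C)$ we set
\begin{gather*}
M(u)=\int|u|^2,\qquad A(u)=\int|\nabla u|^2,\qquad
\Dcal(u)=\int(K*|u|^2)|u|^2,\\
E(u)=\frac12A(u)-\frac14\Dcal(u),\qquad S(u)=E(u)+\frac12M(u).
\end{gather*}
The inequalities of Hardy and Cauchy--Schwarz give
\begin{equation}\label{eq1.3}
\|K*(fg)\|_\infty\le C\|\nabla f\|_2\|\nabla g\|_2,
\end{equation}
so these functionals are continuous polynomials on $H^1$. All solutions of \eqref{eq1.1} are taken in $H^1$, and a ground state is one that minimizes $S$ among the nonzero complex solutions. For a positive solution $Q$, let $V=K*Q^2$ and
\[
L_-h=-\Delta h+h-Vh,\qquad L_+h=L_-h-2Q\,\bigl(K*(Qh)\bigr).
\]
These operators act on real $H^1$ functions. We write $\ip{\cdot}{\cdot}$ for the $L^2$ pairing and $q_\pm[h]=\ip{L_\pm h}{h}$.

\begin{theorem}\label{Thm1.1}
Let $d\ge3$. Equation \eqref{eq1.1} has exactly one positive radial solution $Q_d$, and every positive solution is a translate of $Q_d$. The ground states are precisely the functions $e^{i\theta}Q_d(\cdot-y)$ with $\theta\in\R$ and $y\in\R^d$. At $Q=Q_d$,
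\[
\ker L_+=\spanop\{\partial_{x_1}Q_d,\ldots,\partial_{x_d}Q_d\},\qquad
\ker L_-=\spanop\{Q_d\},
\]
and $L_+$ has exactly one negative eigenvalue, counted with multiplicity.
\end{theorem}

This contains \cite[Theorem~1.1]{GY2026}. It also covers all positive solutions in dimension three, a case left open in \cite{GY2026} and proved in \cite{FLZ2026}. What is new here is the proof. From the theory of \eqref{eq1.1} it quotes only existence, regularity and radial symmetry (Proposition~\ref{Prop2.1}). It needs no deformation of the equation, no uniform a priori bounds and no previously known case of uniqueness.

To state the inequality, fix a positive radial solution $Q$. Call a function $u$ on $\R^d$ \emph{admissible} if it is smooth, positive and radial, $M(u)=M(Q)$, and $u'(r)/u(r)\to-1$ as $r=|x|\to\infty$. Its transport map $T:(0,\infty)\to(0,\infty)$ is defined by
\begin{equation}\label{eq1.4}
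\int_{|x|<T(r)}u^2\dd x=\int_{|x|<r}Q^2\dd x.
\end{equation}

\begin{theorem}\label{Thm1.2}
Let $d\ge3$ and let $Q$ be any positive radial solution of \eqref{eq1.1}. Then $E(Q)=0$, and every admissible $u$ satisfies
\begin{equation}\label{eq1.5}
E(u)\ge\frac18\int_{\R^d}\kappa'(|x|)^2\,Q(x)^2\dd x,\qquad\text{where }\kappa=1/T'.
\end{equation}
\end{theorem}

The proof compares both parts of the energy with one and the same integral. Put
\begin{equation}\label{eq1.6}
H(r)=\int_0^r\kappa(s)^2\dd s\quad\text{if }d=3,\qquad\qquad
H(r)=\frac{r^3}{T(r)^2}\quad\text{if }d\ge4.
\end{equation}
We show that
\[
A(u)\ge\frac14\int_{\R^d}\kappa'^2Q^2-\frac12\int_{\R^d}V'HQ^2,\qquad
\Dcal(u)\le-\int_{\R^d}V'HQ^2.
\]
The first estimate comes from integration by parts and the equation for $Q$. The second is a tangent-line bound: the interaction is concave as a function of $\kappa^2$ and, when $d\ge4$, as a function of $T^{-2}$. The integral of $V'HQ^2$ cancels in $2E=A-\Dcal/2$, which leaves \eqref{eq1.5}.

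We turn to earlier work. Gu and Yang \cite{GY2026} let the dimension vary over the reals, prove compactness and radial nondegeneracy along this family, and continue uniqueness from $d=4$ in the manner of Frank and Lenzmann \cite{FL2013}. The papers \cite{FLZ2026,XZZ2026} treat the Choquard equation $-\Delta Q+Q=(I_\alpha*Q^p)Q^{p-1}$, of which \eqref{eq1.1} is the case $p=2$, $\alpha=d-2$. Their results are much more general than ours. Fan, Li and Zhang obtain radial nondegeneracy from a constrained eigenvalue problem and a hypergeometric formula for the interaction. They then continue uniqueness in $\alpha$ and $p$, using a priori bounds and Kwong's theorem \cite{Kwong1989}. Xia, Zhang and Zhang assume $\alpha\ge2$, prove a spectral gap by means of total positivity and a cone-preserving semigroup, and conclude by a minimax argument on the Nehari manifold.

Our strategy is closest to that of Calvez, Carrillo and Hoffmann \cite{CCH2021}. For Keller--Segel energies with porous-medium diffusion, they use radial transport and a tangent-line bound on the averaged Riesz kernel to show that every radial stationary state is a minimizer. Transport proofs of uniqueness and of sharp inequalities go back to \cite{McCann1997,CNV2004}. Formula \eqref{eq3.3} below is a one-dimensional case of Kolesnikov's identity for the Fisher information \cite{Kolesnikov}. The concavity in Lemma~\ref{Lem2.3} is another form of the sign of the mixed derivative found in \cite[Lemma~2.1]{GY2026}, and the half-line reduction and the cumulative function in Proposition~\ref{Prop4.3} also appear in that paper. The use of reflections in place of spherical harmonics in Lemma~\ref{Lem4.4} is a known device; see for instance \cite{Gou2025}. All these ingredients are proved below in the form we need.

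Section~\ref{Sec2} collects the properties of radial solutions and of the averaged kernel. Section~\ref{Sec3} proves Theorem~\ref{Thm1.2}, and Section~\ref{Sec4} deduces Theorem~\ref{Thm1.1}.

\section{Radial solutions and the averaged kernel}\label{Sec2}

We rely on the following published results.

\begin{proposition}\label{Prop2.1}
Let $d\ge3$.
\begin{enumerate}
\item[(i)] The quotient $J(u)=(A(u)+M(u))^2/(4\Dcal(u))$ attains its infimum on $H^1(\R^d;\R)\setminus\{0\}$.
\item[(ii)] Every real solution of \eqref{eq1.1} belongs to $C^2(\R^d)\cap W^{2,s}(\R^d)$ for $1<s<\infty$, and is smooth where it does not vanish.
\item[(iii)] Every positive solution of \eqref{eq1.1} is radial about some point.
\end{enumerate}
\end{proposition}

Parts (i) and (ii) are \cite[Propositions~2.2 and~4.1]{MVS2013}. Part (iii) is the moving-plane theorem of Ma and Zhao \cite[Theorem~2]{MaZhao2010}. For \eqref{eq1.1}, its hypothesis on the exponents, as recorded in \cite[Section~1]{MVS2013}, asks for a number in $(2,\frac{2d}{d-2})\cap(2,3)\cap[\frac{3d}{2d-2},\infty)$, and $2+1/d$ is such a number.

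In this section and the next, $Q$ is a positive radial solution. With $\omega_d=|\mathbb S^{d-1}|$, set
\[
\gamma=\frac{(d-1)(d-3)}4,\qquad z=\omega_d^{1/2}r^{(d-1)/2}Q,\qquad
\rho=z^2,\qquad P=z'^2-zz''.
\]
Then $\int_{\R^d}f(|x|)Q^2\dd x=\int_0^\infty f\rho\dd r$, and \eqref{eq1.1} becomes
\begin{equation}\label{eq2.1}
z''=Wz,\qquad W=1+\gamma r^{-2}-V.
\end{equation}

\begin{lemma}\label{Lem2.2}
The potential $V$ is bounded and $C^1$, with bounded gradient $K*\nabla(Q^2)$. As $r\to\infty$, we have $Q'/Q\to-1$, and $Q,Q',Q''$ decay exponentially. Moreover,
\begin{equation}\label{eq2.2}
P'=(V'+2\gamma r^{-3})\rho,
\end{equation}
with $P=O(r^{d-3})$ at zero and $P=O(\rho)$ at infinity.
\end{lemma}

\begin{proof}
By Proposition~\ref{Prop2.1}(ii), $Q^2$ and $\nabla(Q^2)$ are integrable, continuous and vanish at infinity. Since $K\in L^1+L^d$, their convolutions with $K$ are continuous and vanish at infinity. This gives the claims on $V$ and shows that $W\to1$.

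Hence $z''>0$ for large $r$. As $z$ is positive and square integrable, $z'<0$ there and $z,z'\to0$. L'H\^opital's rule gives $\lim z'^2/z^2=\lim z''/z=1$. Therefore $z'/z$ and $Q'/Q$ tend to $-1$, and the decay follows from this and the equation. Finally, $P=z'^2-Wz^2$. This yields the two bounds on $P$, and $P'=-W'z^2$ by \eqref{eq2.1}.
\end{proof}

Let $a(r,s)$ be the mean of $K(x-y)$ over $|x|=r$ and $|y|=s$. It is the average of
\[
k(r,s)=(r^2+s^2-2rst)^{-1},
\]
where $t$ is the first coordinate of a uniformly distributed point of $\mathbb S^{d-1}$. The function $a$ is smooth for $r\ne s$, and $V(r)=\int_0^\infty a(r,s)\rho(s)\dd s$.

\begin{lemma}\label{Lem2.3}
Let $d\ge4$. Then $a(r,s)=g(r^{-2},s^{-2})$, where $g$ is concave and homogeneous of degree one on $(0,\infty)^2$. Furthermore, $P\ge0$.
\end{lemma}

\begin{proof}
The first four coordinates of a uniform point of $\mathbb S^{d-1}$ form a vector $\lambda\xi$, where $\xi$ is uniform on $\mathbb S^3$ and independent of the length $\lambda\in(0,1]$. The first coordinate of $\xi$ has density $\frac2\pi\sqrt{1-t^2}$, and
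\[
\frac2\pi\int_{-1}^1\frac{\sqrt{1-t^2}}{b_0-b_1t}\dd t
=\frac{2\bigl(b_0-\sqrt{b_0^2-b_1^2}\bigr)}{b_1^2}\qquad(0<b_1\le b_0).
\]
Take $b_0=r^2+s^2$ and $b_1=2\lambda rs$, and put $\tau_1=r^{-2}$, $\tau_2=s^{-2}$. We find that $a(r,s)$ is the average over $\lambda$ of
\[
\frac1{2\lambda^2}\Bigl(\tau_1+\tau_2-\sqrt{(1-\lambda^2)(\tau_1+\tau_2)^2+\lambda^2(\tau_1-\tau_2)^2}\Bigr).
\]
The square root is a seminorm of $(\tau_1,\tau_2)$, which proves the first assertion.

It follows that $V$ is a concave function of $r^{-2}$. Its derivative in that variable is $-r^3V'/2$, so $r^3V'$ is nonincreasing in $r$. By \eqref{eq2.2}, $P'$ changes sign at most once, and only from positive to negative. Since $P$ tends to zero at both ends of $(0,\infty)$, it is nonnegative.
\end{proof}

\section{The transport inequality}\label{Sec3}

Let $u$ be admissible and put $v=\omega_d^{1/2}r^{(d-1)/2}u$. The map $T$ in \eqref{eq1.4} is an increasing diffeomorphism of $(0,\infty)$, and
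\begin{equation}\label{eq3.1}
v(T)^2\,T'=\rho,\qquad\text{that is,}\qquad v(T)=z\sqrt\kappa.
\end{equation}
At zero, \eqref{eq1.4} gives $T(r)/r\to\ell=(Q(0)/u(0))^{2/d}$, and then \eqref{eq3.1} gives $\kappa\to1/\ell$. At infinity, $z'/z$ and $v'/v$ tend to $-1$, so l'H\^opital's rule yields
\[
\frac12v(T(r))^2\sim\int_{T(r)}^\infty v^2=\int_r^\infty z^2\sim\frac12z(r)^2.
\]
Thus
\begin{equation}\label{eq3.2}
\kappa(r)\longrightarrow1\qquad(r\to\infty).
\end{equation}
Consequently $\kappa$ and $r/T$ lie between two positive constants, and the function $H$ in \eqref{eq1.6} has $H/r$ and $H'$ bounded. If $u=Q$, then $T(r)=H(r)=r$.

\begin{lemma}\label{Lem3.1}
We have
\[
A(u)\ge\frac14\int_0^\infty\kappa'^2\rho\dd r-\frac12\int_0^\infty V'H\rho\dd r,
\]
with equality if $u=Q$.
\end{lemma}

\begin{proof}
Since $\omega_dr^{d-1}u'^2=v'^2+\gamma r^{-2}v^2-\frac{d-1}2(v^2/r)'$, we have $A(u)=\int_0^\infty(v'^2+\gamma r^{-2}v^2)\dd r$. Differentiation of $v(T)=z\sqrt\kappa$ gives
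\[
v'(T)^2\,T'=\Bigl(\kappa z'+\frac12z\kappa'\Bigr)^2
=\frac14\kappa'^2\rho+\frac12P\kappa^2+\frac12(zz'\kappa^2)'.
\]
The function $zz'\kappa^2$ vanishes at both ends, and $P\kappa^2$ is integrable by Lemma~\ref{Lem2.2}. Hence
\begin{equation}\label{eq3.3}
\int_0^\infty v'^2\dd r=\frac14\int_0^\infty\kappa'^2\rho\dd r+\frac12\int_0^\infty P\kappa^2\dd r.
\end{equation}

We claim that
\begin{equation}\label{eq3.4}
P\kappa^2\ge PH',\qquad \gamma T^{-2}=\gamma r^{-3}H.
\end{equation}
For $d=3$ this holds because $H'=\kappa^2$ and $\gamma=0$. For $d\ge4$ the second relation is the definition of $H$. The first follows from $P\ge0$ and, with $\eta=r/T$, from
\[
\kappa^2-H'=\kappa^2-3\eta^2+\frac{2\eta^3}\kappa=(\kappa-\eta)^2\Bigl(1+\frac{2\eta}\kappa\Bigr)\ge0.
\]

By \eqref{eq3.1}, $\int r^{-2}v^2=\int T^{-2}\rho$. Combining this with \eqref{eq3.3} and \eqref{eq3.4}, we get
\[
A(u)-\frac14\int_0^\infty\kappa'^2\rho\dd r
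\ge\int_0^\infty\Bigl(\frac12PH'+\gamma r^{-3}H\rho\Bigr)\dd r
=-\frac12\int_0^\infty V'H\rho\dd r.
\]
The last step is an integration by parts using \eqref{eq2.2}; the product $PH$ vanishes at both ends. If $u=Q$, then $\kappa^2=H'=1$ and equality holds throughout.
\end{proof}

\begin{lemma}\label{Lem3.2}
We have
\[
\Dcal(u)\le-\int_0^\infty V'H\rho\dd r,
\]
with equality if $u=Q$.
\end{lemma}

\begin{proof}
We first show that, for $r\ne s$,
\begin{equation}\label{eq3.5}
a(T(r),T(s))\le-\frac12\bigl(H(r)\,\partial_ra(r,s)+H(s)\,\partial_sa(r,s)\bigr).
\end{equation}

Let $d\ge4$. By Lemma~\ref{Lem2.3}, $g$ lies below its tangent plane at $(r^{-2},s^{-2})$, and this plane passes through the origin. The partial derivatives of $g$ at that point are $-r^3\partial_ra/2$ and $-s^3\partial_sa/2$. Evaluation at $(T(r)^{-2},T(s)^{-2})$ gives \eqref{eq3.5}.

Let $d=3$. Here the inequality already holds for $k$, before averaging in $t$. Assume $r<s$ and put $c=2(1-t)\ge0$. Then $k(r,s)^{-1}=(s-r)^2+crs$, and the right side of \eqref{eq3.5}, with $k$ in place of $a$, equals $k(r,s)^2G$, where
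\[
G=(s-r)\bigl(H(s)-H(r)\bigr)+c\,\frac{rH(s)+sH(r)}2.
\]
Since $(T')^{2/3}(H')^{1/3}=1$, H\"older's inequality on $(r,s)$ gives
\[
\bigl(T(s)-T(r)\bigr)^2\,(s-r)\bigl(H(s)-H(r)\bigr)\ge(s-r)^4.
\]
On $(0,r)$ and $(0,s)$ it gives $T(r)^2H(r)\ge r^3$ and $T(s)^2H(s)\ge s^3$. Therefore
\[
T(r)T(s)\,\frac{rH(s)+sH(r)}2\ge T(r)T(s)\sqrt{rsH(r)H(s)}\ge r^2s^2.
\]
By the last two displays and the Cauchy--Schwarz inequality in $\R^2$,
\[
\Bigl[\bigl(T(s)-T(r)\bigr)^2+c\,T(r)T(s)\Bigr]G\ge\bigl[(s-r)^2+crs\bigr]^2.
\]
This says that $k(T(r),T(s))\le k(r,s)^2G$, and averaging in $t$ proves \eqref{eq3.5}.

Now let $d\ge3$. The vector field $X(x)=H(|x|)x/|x|$ is Lipschitz, and the right side of \eqref{eq3.5} is the mean of $-\frac12\nabla K(x-y)\cdot(X(x)-X(y))$ over $|x|=r$, $|y|=s$. By \eqref{eq3.1}, $\Dcal(u)=\iint a(T(r),T(s))\rho(r)\rho(s)\dd r\dd s$. Hence
\begin{equation}\label{eq3.6}
\Dcal(u)\le-\frac12\iint\nabla K(x-y)\cdot\bigl(X(x)-X(y)\bigr)Q(x)^2Q(y)^2\dd x\dd y.
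\end{equation}
If $u=Q$, then $X(x)=x$ and equality holds. When $K$ is replaced by the even kernel $K_\eps=(|x|^2+\eps)^{-1}$, the right side of \eqref{eq3.6} becomes
\[
-\int Q^2\,X\cdot\bigl(K_\eps*\nabla(Q^2)\bigr)\dd x.
\]
We have $K_\eps\le K$ and $|\nabla K_\eps(x-y)\cdot(X(x)-X(y))|\le CK(x-y)$, so dominated convergence applies to both expressions as $\eps\downarrow0$. The right side of \eqref{eq3.6} therefore equals $-\int Q^2X\cdot\nabla V\dd x=-\int_0^\infty V'H\rho\dd r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.2}]
Lemmas~\ref{Lem3.1} and~\ref{Lem3.2} give
\[
2E(u)=A(u)-\frac12\Dcal(u)\ge\frac14\int_0^\infty\kappa'^2\rho\dd r.
\]
The function $Q$ is itself admissible by Lemma~\ref{Lem2.2}. For $u=Q$ equality holds and $\kappa=1$, so $E(Q)=0$.
\end{proof}

\section{Uniqueness and the kernels of the linearized operators}\label{Sec4}

\begin{proposition}\label{Prop4.1}
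Equation \eqref{eq1.1} has at most one positive radial solution.
\end{proposition}

\begin{proof}
Let $Q$ and $\widetilde Q$ be two such solutions, with $M(\widetilde Q)\le M(Q)$. Choose $c\ge1$ so that $u=c\widetilde Q$ has the mass of $Q$. By Lemma~\ref{Lem2.2}, $u$ is admissible. Since $E(\widetilde Q)=0$,
\[
E(u)=\frac12c^2(1-c^2)A(\widetilde Q)\le0.
\]
Inequality \eqref{eq1.5} forces $c=1$ and $\kappa'=0$. By \eqref{eq3.2}, $\kappa=1$. Thus $T(r)=r$ and $\widetilde Q=Q$.
\end{proof}

The next lemma draws the standard variational consequences.

\begin{lemma}\label{Lem4.2}
A positive radial solution $Q$ exists, and the ground states are the functions $e^{i\theta}Q(\cdot-y)$. Moreover, $\ker L_-=\spanop\{Q\}$, the operator $L_+$ has exactly one negative eigenvalue, and
\begin{equation}\label{eq4.1}
q_+[h]\ge0\qquad\text{for all real }h\in H^1\text{ with }\ip{VQ}{h}=0.
\end{equation}
\end{lemma}

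\begin{proof}
Put $N=A+M$. Since $A(|u|)\le A(u)$, Proposition~\ref{Prop2.1}(i) shows that $J$ also has a minimizer among complex functions. A minimizer multiplied by a constant so that $N=\Dcal$ solves \eqref{eq1.1}, and every nonzero solution satisfies $N=\Dcal$ and $S=J$. The ground states are therefore the minimizers of $J$ with $N=\Dcal$. If $u$ is a ground state, minimality gives $A(|u|)=A(u)$, so $|u|$ is a ground state too. It is positive by the strong maximum principle. By Propositions~\ref{Prop2.1}(iii) and~\ref{Prop4.1}, $|u|=Q(\cdot-y)$ for some $y$, where $Q$ is the unique positive radial solution.

Since $L_-Q=0$, we have $q_-[h]=\int Q^2|\nabla(h/Q)|^2$ for $h\in C_c^\infty$. By Fatou's lemma, $q_-[h]$ is at least this integral for every $h\in H^1$. Hence $\ker L_-=\spanop\{Q\}$. The real and imaginary parts of $u(\cdot+y)$ lie in this kernel, so $u=e^{i\theta}Q(\cdot-y)$. Conversely, these functions all solve \eqref{eq1.1} and have the same action.

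If $\ip{VQ}{h}=0$, then $h$ is orthogonal to $Q$ in $H^1$, and
\[
N(Q+\eps h)=N(Q)+\eps^2N(h),\qquad
\Dcal(Q+\eps h)=N(Q)+2\eps^2\bigl(N(h)-q_+[h]\bigr)+O(\eps^3).
\]
Thus $J(Q+\eps h)=J(Q)+\frac12\eps^2q_+[h]+O(\eps^3)$, which gives \eqref{eq4.1}. As $K\in L^1+L^\infty$ and $Q\in L^2\cap L^\infty$, the operator $L_+$ is a bounded symmetric perturbation of $-\Delta$ on $L^2$. Its spectral subspace for $(-\infty,0)$ is nontrivial because $q_+[Q]=-2\Dcal(Q)<0$, and has dimension at most one by \eqref{eq4.1}. It is therefore the eigenspace of a simple eigenvalue.
\end{proof}

From now on, $Q=Q_d$ is the positive radial solution.

\begin{proposition}\label{Prop4.3}
The kernel of $L_+$ contains no nonzero radial function.
\end{proposition}

\begin{proof}
For radial $h\in H^1$, define
\[
\zeta_h(r)=\frac2{\rho(r)}\int_{|x|<r}Qh\dd x.
\]
Suppose first that $h\in C_c^\infty(\R^d\setminus\{0\})$ and $\ip Qh=0$. Then $\zeta=\zeta_h\in C_c^\infty(0,\infty)$. For small $\eps$, let $u_\eps$ be the radial function given by
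\[
\omega_d^{1/2}r^{(d-1)/2}u_\eps(r)=z\bigl(r+\eps\zeta(r)\bigr)\sqrt{1+\eps\zeta'(r)}.
\]
It has the mass of $Q$ and equals $Q$ outside a fixed annulus, so it is admissible. Its transport map $T_\eps$ is the inverse of $r\mapsto r+\eps\zeta(r)$. Hence $\kappa_\eps=1+\eps\zeta'(T_\eps)$, and $\kappa_\eps'=\eps\zeta''+O(\eps^2)$ uniformly, with support in a fixed compact interval. The $\eps$-derivative of the right side of the display at $\eps=0$ is $(\rho\zeta)'/(2z)=\omega_d^{1/2}r^{(d-1)/2}h$, so $u_\eps=Q+\eps h+O(\eps^2)$ in $H^1$. Since $E(Q)=0$ and $S'(Q)=0$,
\[
E(u_\eps)=S(u_\eps)-S(Q)=\frac12\eps^2q_+[h]+O(\eps^3).
\]
The terms of order $\eps^2$ in \eqref{eq1.5} now give
\begin{equation}\label{eq4.2}
q_+[h]\ge\frac14\int_0^\infty(\zeta_h'')^2\rho\dd r.
\end{equation}

Let $h\in\ker L_+$ be radial. The function $\Lambda Q=\frac d2Q+x\cdot\nabla Q$ belongs to $H^1$ by Lemma~\ref{Lem2.2}. Differentiating the equation satisfied by $\lambda^{d/2}Q(\lambda x)$ at $\lambda=1$, we obtain
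\begin{equation}\label{eq4.3}
L_+\Lambda Q=-2Q.
\end{equation}
Hence $\ip Qh=0$. Choose radial $h_n\in C_c^\infty(\R^d\setminus\{0\})$ converging to $h$ in $H^1$. After subtracting small multiples of a fixed function of this class, we may assume $\ip Q{h_n}=0$. Then $q_+[h_n]\to0$, and $\zeta_{h_n}\to\zeta_h$ locally uniformly on $(0,\infty)$. By \eqref{eq4.2}, $\zeta_h''=0$ in distributions, so $\zeta_h$ is affine.

The right side of $-\Delta h+(1-V)h=2Q\,(K*(Qh))$ is bounded by \eqref{eq1.3}, so $h$ is locally bounded by elliptic regularity. Thus $\zeta_h=O(r)$ at zero, and $\zeta_h=cr$ for some $c\in\R$. Differentiating $\rho\zeta_h=cr\rho$ gives $h=c\Lambda Q$, and \eqref{eq4.3} shows that $c=0$.
\end{proof}

For a unit vector $e$, write $\bar x=x-2(x\cdot e)e$ and $\Sigma=\{x\cdot e>0\}$. We say that $h$ is odd with respect to $e$ if $h(\bar x)=-h(x)$.

\begin{lemma}\label{Lem4.4}
The elements of $\ker L_+$ that are odd with respect to $e$ are the multiples of $\partial_eQ$.
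\end{lemma}

\begin{proof}
For odd $h\in H^1$,
\begin{align*}
\frac12q_+[h]={}&\int_\Sigma\bigl(|\nabla h|^2+(1-V)h^2\bigr)\dd x\\
&-2\iint_{\Sigma\times\Sigma}\bigl(K(x-y)-K(x-\bar y)\bigr)Q(x)Q(y)h(x)h(y)\dd x\dd y,
\end{align*}
and $K(x-y)>K(x-\bar y)$ on $\Sigma\times\Sigma$. Since $h$ has zero trace on $\partial\Sigma$, the odd function $\widetilde h=\sgn(x\cdot e)|h|$ also belongs to $H^1$. If $h$ changes sign in $\Sigma$, the formula shows that $q_+[\widetilde h]<q_+[h]$. On the other hand, odd functions are orthogonal to $VQ$, so $q_+[\widetilde h]\ge0$ by \eqref{eq4.1}. Thus an odd element of $\ker L_+$ cannot change sign in $\Sigma$.

It follows that the linear functional $h\mapsto\int_\Sigma Qh$ is injective on the space of odd kernel elements. This space has dimension at most one, and differentiation of \eqref{eq1.1} shows that it contains $\partial_eQ\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.1}]
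Propositions~\ref{Prop2.1}(iii) and~\ref{Prop4.1} and Lemma~\ref{Lem4.2} give every assertion except the description of $\ker L_+$. This kernel contains the derivatives $\partial_{x_j}Q$. Let $h\in\ker L_+$ be orthogonal in $L^2$ to all of them. For each unit vector $e$, the function $h(x)-h(\bar x)$ lies in $\ker L_+$, is odd with respect to $e$, and is orthogonal to $\partial_eQ$. It vanishes by Lemma~\ref{Lem4.4}. Since reflections generate the orthogonal group, $h$ is radial, and Proposition~\ref{Prop4.3} gives $h=0$.
\end{proof}

\end{document}
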